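# A probabilistic approach for counting reduced ordered binary decision diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reduced ordered binary decision diagrams (ROBDDs) are a canonical representation of Boolean functions. Clément and Genitrini counted them by profile through a composition of linear maps on polynomials. They deduced an algorithm that finds the size distribution for $k$ variables, up to size $n$, in $O(k\,n^4)$ arithmetic operations. We give a short proof of their formula in full generality. We delete nodes at random from the diagram of all Boolean functions and compute the moments of the number of surviving functions in two ways. No inclusion-exclusion is needed. The same experiment gives the size distribution in $O(k\,n^3)$ operations, with $O(n^2)$ integers in memory.

**Keywords.** Boolean function, ROBDD, exact enumeration, moments.

## 1 Introduction

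Since the work of Bryant [2], binary decision diagrams have been a standard way to store Boolean functions; Knuth [7] gives an extensive account. The reduced ordered diagram of a function is obtained from its decision tree by sharing equal subtrees and removing useless tests. Sharing makes these diagrams compact. It also makes them hard to count, because the parts below the two children of the root overlap.

**Related work.** Wegener [10] and Gröpl, Prömel and Srivastav [6] determined the typical ROBDD size as the number $k$ of variables grows. Newton and Verna [8] found the exact size distribution for $k\le4$ by exhaustive enumeration. Clément and Genitrini [3] reached $k=9$ by decomposing diagrams along spanning trees.

The closest work is the next paper of Clément and Genitrini [4]. Its main theorem, Theorem 4 below, counts diagrams with several entries and a prescribed number of nodes in each layer. It leads to an algorithm for the distribution up to size $n$ that uses $O(k\,n^4)$ operations and stores $O((k+n)n^2)$ integers. Their proof removes the top layer, which leaves pairs of half edges that must obey distinctness constraints. They introduce an auxiliary family of diagrams with such constrained pairs, derive a three-term inclusion-exclusion recurrence for it, solve the recurrence, and match its coefficients with those of their linear maps.

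A journal version [5] has since appeared. We have not had access to its full text, so our comparisons refer to [4]. We know of no other proof of the formula.

**Main results.** We show that the formula of [4] computes the moments of the random sequence

$$Z_{k+1}=2,\qquad Z_i=Z_{i+1}+\operatorname{Bin}\big(Z_{i+1}^2-Z_{i+1},\,u_i\big)\quad(i=k,\dots,1),\tag{1}$$

where $\operatorname{Bin}(N,u)$ is the number of successes in $N$ fresh independent trials of probability $u$. The proof uses only linearity of expectation. The constrained diagrams, their recurrence and its solution are no longer needed.

In particular, when all $u_i$ equal $u$, the generating function of ROBDDs by size is the mean of $Z_1$. Tabulating the law of (1) lowers both the time and the space bound of [4] by a factor of at least $n$.

The linear maps, the use of several entries, and the sorting of entries by a binomial coefficient and a Stirling number are taken from [4]. Reading a moment as a sum over tuples is a standard device [1], and the appearance of Stirling numbers in binomial moments is classical [9]. Our contribution is the random experiment that connects these facts to decision diagrams.

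**Organization of the paper.** Section 2 gives the definitions. Section 3 proves the counting formula. Section 4, on which that proof does not depend, derives the algorithms. The appendix works through two numerical examples.

## 2 Preliminaries

Throughout, $k\ge0$ and the variables are ordered as $x_1,\dots,x_k$.

### 2.1 Decision diagrams

**Definition 1 (Reduced diagram, profile).** A *reduced diagram* is a finite directed graph whose nodes are arranged in layers $1,\dots,k+1$, from top to bottom. Layer $k+1$ consists of the two *terminals* $\bot$ and $\top$. A node of layer $i\le k$ is a *decision node*: it tests $x_i$ and has a low child and a high child, both in layers below $i$. We require that

- **(R1)** the two children of a decision node are different;
- **(R2)** different decision nodes of one layer have different ordered pairs of children.

The *profile* is $\boldsymbol p=[p_1,\dots,p_k]$, where $p_i$ is the number of nodes in layer $i$. The *size* is $p_1+\dots+p_k$.

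These are the two usual reduction conditions. Together they say that different nodes represent different Boolean functions [2].

**Definition 2 (Multientry ROBDD).** A *multientry ROBDD with $m\ge0$ incoming half edges* is a reduced diagram together with an $m$-tuple of nodes, its *entries*, such that every decision node is reachable from some entry. Entries may coincide and may be terminals. These objects are counted up to isomorphisms preserving the layers, the low and high children, each terminal and each entry.

An ordinary ROBDD is the case $m=1$. The entries are written as a multiset in [4], but the half edges are distinguishable in the count made there, as they are here. For instance, $k=0$ gives $2^m$ objects.

### 2.2 Combinatorial description

All these diagrams lie inside a single one.

**Definition 3 (Universal diagram).** Put $V_{k+1}=\{\bot,\top\}$ and, for $i=k,\dots,1$,

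$$V_i=V_{i+1}\cup\{(i,a,b):\ a,b\in V_{i+1},\ a\ne b\}.$$

The *universal diagram* $U$ has node set $V_1$. The node $(i,a,b)$ lies in layer $i$, with low child $a$ and high child $b$. For $e\in V_1^m$, let $D(e)$ be the multientry ROBDD with entries $e$ formed by the terminals and the nodes of $U$ reachable from $e$.

The nodes of $U$ represent the $2^{2^k}$ Boolean functions, and the following fact is the familiar canonicity of ROBDDs [2].

**Fact.** *Every multientry ROBDD with $m$ incoming half edges is isomorphic to $D(e)$ for exactly one $e\in V_1^m$.*

*Proof.* Name the nodes from the bottom up. The terminals keep their names, and a node of layer $i$ whose children are named $a$ and $b$ is named $(i,a,b)$. By (R1) and (R2), the names are distinct nodes of $U$. The diagram is therefore isomorphic to $D(e)$, where $e$ lists the names of its entries. This $e$ is unique, because isomorphisms preserve names and each node of $D(e)$ is its own name. ∎

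## 3 The counting formula

For $r\ge0$, define the linear map $\phi_r:\mathbb Z[X]\to\mathbb Z[X]$ by

$$\phi_r[X^m]=\left(\prod_{t=0}^{r-1}(X^2-X-t)\right)\left(\sum_{j=0}^{m-r}\binom mj{m-j\brace r}X^j\right).\tag{2}$$

Here ${a\brace r}$ is the number of partitions of an $a$-element set into $r$ nonempty blocks. The sum is empty for $r>m$, so $\phi_r[P]=0$ whenever $r>\deg P$. We write $\phi_r[P](z)$ for the value of $\phi_r[P]$ at $X=z$.

**Theorem 4 (Counting formula, Clément and Genitrini [4]).** *Let $k,m\ge0$ and let $\boldsymbol p=[p_1,\dots,p_k]$ be a sequence of nonnegative integers. The number of multientry ROBDDs with profile $\boldsymbol p$ and $m$ incoming half edges is*

$$M(\boldsymbol p,m)=\phi_{\boldsymbol p}[X^m](2),\qquad\text{where }\phi_{\boldsymbol p}=\phi_{p_k}\circ\dots\circ\phi_{p_1}.$$

**Remark 5.** Randomness is useful here because it handles sharing automatically. The probability that all nodes of a diagram are kept has one factor per decision node, however many paths lead to that node.

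We illustrate the link with (1) before giving the proof.

**Example.** Take $k=2$ and $m=1$. Then $Z_2$ equals $2$, $3$ or $4$ with probabilities $(1-u_2)^2$, $2u_2(1-u_2)$ and $u_2^2$. Hence

$$\mathbb E[Z_1]=\mathbb E[Z_2]+u_1\,\mathbb E[Z_2^2-Z_2]=2+2u_2+2u_1+8u_1u_2+2u_1u_2^2.$$

The coefficients sort the sixteen functions of two variables by profile. For the profile $[1,1]$, the theorem gives $\phi_1[\phi_1[X]]=2X(X^2-X)$, whose value at $2$ is indeed $8$.

*Proof of Theorem 4.* Fix $u_1,\dots,u_k\in[0,1]$ and write $\boldsymbol u^{\boldsymbol p}=u_1^{p_1}\cdots u_k^{p_k}$. *Keep* each decision node of $U$ independently, with probability $u_i$ in layer $i$. A node *survives* if all decision nodes reachable from it, itself included, are kept. Let $Z_i$ be the number of survivors in $V_i$. Then $Z_{k+1}=2$, and $Z_i^m$ counts the $m$-tuples of survivors in $V_i$.

**All layers at once.** A tuple $e\in V_1^m$ consists of survivors exactly when all decision nodes of $D(e)$ are kept. This has probability $\boldsymbol u^{\boldsymbol p}$, where $\boldsymbol p$ is the profile of $D(e)$. By the Fact,

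$$\mathbb E[Z_1^m]=\sum_{\boldsymbol p}M(\boldsymbol p,m)\,\boldsymbol u^{\boldsymbol p}.\tag{3}$$

**One layer at a time.** Condition on the choices made below layer $i$, and let $z=Z_{i+1}$. Call a node of layer $i$ a *candidate* if both its children survive. There are $z^2-z$ candidates. The survivors in $V_i$ are the $z$ old survivors and the candidates that are kept.

Consider the $m$-tuples of old survivors and candidates that contain exactly $r$ distinct candidates. To form one, choose some number $j$ of positions and fill them with old survivors, partition the other positions into $r$ blocks, and give the blocks distinct candidates. By (2), there are $\phi_r[X^m](z)$ such tuples. Each consists of survivors with probability $u_i^r$.

The conditional expectation of $Z_i^m$ is thus $\sum_r u_i^r\,\phi_r[X^m](Z_{i+1})$. This holds for every $m$, so by linearity every $P\in\mathbb Z[X]$ satisfies

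$$\mathbb E[P(Z_i)]=\sum_{r\ge0}u_i^r\;\mathbb E\big[\phi_r[P](Z_{i+1})\big].$$

Applying this identity for $i=1,\dots,k$ in turn, starting from $P=X^m$, gives

$$\mathbb E[Z_1^m]=\sum_{\boldsymbol p}\phi_{\boldsymbol p}[X^m](2)\;\boldsymbol u^{\boldsymbol p}.\tag{4}$$

The right-hand sides of (3) and (4) are polynomials that agree on $[0,1]^k$, so their coefficients are equal. ∎

## 4 Counting algorithms

The candidates are kept independently, so the numbers $Z_i$ of the proof follow (1). Both algorithms below come from this observation.

As in [4], time counts arithmetic operations on integers and space counts stored integers. We assume $k,n\ge1$. The coefficients $\binom N0,\dots,\binom Nr$ cost $O(r)$ operations, using $\binom N{j+1}=\binom Nj(N-j)/(j+1)$.

### 4.1 Counting by profile

Let $\Delta P(X)=P(X+1)-P(X)$.

**Proposition 6 (Difference form of the linear maps).** *For $P\in\mathbb Z[X]$ and every integer $z\ge2$,*

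$$\phi_r[P](z)=\binom{z^2-z}{r}\,\Delta^rP(z).$$

*Consequently, the ROBDDs with a given profile of size $n$ can be counted in $O(k+n^2)$ operations, with working space $O(n)$.*

*Proof.* Let $N=z^2-z$. The one-layer count of Section 3, applied to $z$ old survivors and $N$ candidates, gives

$$\mathbb E\big[P(z+\operatorname{Bin}(N,u))\big]=\sum_r u^r\phi_r[P](z).$$

Averaging over a single trial replaces $P(X)$ by $(1-u)P(X)+uP(X+1)=(1+u\Delta)P(X)$. The left-hand side is therefore $(1+u\Delta)^NP(z)$. Comparing coefficients of $u^r$ gives the formula.

To compute $M(\boldsymbol p,1)$, start from the list of values of $P=X$ at $z=2,\dots,n+2$. For each $p_i>0$ in turn, take successive differences $p_i$ times and multiply the value at $z$ by $\binom{z^2-z}{p_i}$. This costs $O(n\,p_i)$ operations and shortens the list by $p_i$. At the end only the value at $z=2$ remains, and it is $M(\boldsymbol p,1)$ by Theorem 4. ∎

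### 4.2 Generating function by size

Let $F_k(u)=\sum_s f_su^s$, where $f_s$ is the number of Boolean functions of $k$ variables whose ROBDD has size $s$. Set $u_1=\dots=u_k=u$ and put $w_{i,z}=\Pr(Z_i=z)$. Then $w_{k+1,2}=1$, the other $w_{k+1,z}$ vanish, and (1) gives

$$w_{i,y}=\sum_{\substack{z+j=y,\ z\ge2\\0\le j\le z^2-z}}\binom{z^2-z}{j}\,u^j(1-u)^{z^2-z-j}\;w_{i+1,z}.\tag{5}$$

In particular, each $w_{i,z}$ is a polynomial in $u$ with integer coefficients.

**Proposition 7 (The generating function as a mean).** *We have*

$$F_k(u)=\mathbb E[Z_1]\equiv\sum_{z=2}^{n+2}z\,w_{1,z}\pmod{u^{n+1}}.$$

*Proof.* The equality is (3) with $m=1$. By (5) and induction on the layers, $u^{z-2}$ divides $w_{i,z}$. The terms with $z>n+2$ therefore vanish modulo $u^{n+1}$. ∎

The right-hand side of (5) involves only values $z\le y$. We may thus restrict the whole computation to $2\le z\le n+2$.

**Algorithm 1: Computing $F_k(u)$ modulo $u^{n+1}$.** All polynomials are truncated modulo $u^{n+1}$.

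```
w[2] ← 1;  w[z] ← 0 for 3 ≤ z ≤ n+2
repeat k times
    w'[z] ← 0 for 2 ≤ z ≤ n+2
    for z from 2 to n+2
        N ← z² − z;  J ← min(N, n+2−z)
        Q ← (1−u)^(N−J) · w[z]
        for j from J downto 0
            w'[z+j] ← w'[z+j] + binom(N,j) · u^j · Q
            Q ← (1−u) · Q
    w ← w'
return the sum of z · w[z] over 2 ≤ z ≤ n+2
```

**Theorem 8 (Computing the size distribution).** *Algorithm 1 computes $f_0,\dots,f_n$ in $O(k\,n^3)$ arithmetic operations. It stores $O(n^2)$ integers, each of bit length $O(n\log(n+k))$.*

*Proof.* When the inner loop reaches $j$, we have $Q=(1-u)^{N-j}w[z]$. Each round therefore applies (5), and the output is correct by Proposition 7.

For each $z$, the first value of $Q$ needs $O(n)$ binomial coefficients and one schoolbook product, at a cost of $O(n^2)$. The inner loop makes $O(n)$ passes, each costing $O(n)$. The total is $O(k\,n^3)$. The memory holds $O(n)$ polynomials with $n+1$ coefficients each.

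For the bit length, put $L=(n+2)^2$ and $\varepsilon=1/(kL)$, and let $\|\sum_s a_su^s\|=\sum_s|a_s|\varepsilon^s$. This norm is submultiplicative and does not increase under truncation. For $N\le L$,

$$\sum_j\binom Nj\varepsilon^j(1+\varepsilon)^{N-j}=(1+2\varepsilon)^N\le \exp(2/k).$$

A round thus multiplies $\sum_z\|w[z]\|$ by at most $\exp(2/k)$. So this sum never exceeds $\exp(2)$, and $\|Q\|\le(1+\varepsilon)^L\exp(2)\le\exp(3)$. These estimates use absolute values, so they also bound all partial sums. Every coefficient, including those of the output, is therefore $O(n(kL)^n)$. The binomial coefficients used are at most $L^n$. The bound on the bit length follows. ∎

**Remark 9.** Divisions can be avoided within the same bounds. All the binomial coefficients needed can be collected in one pass through rows $0,\dots,L$ of Pascal's triangle, truncated to $n+1$ columns.

The bit length is $O(n\log n)$, as stated in [4], whenever $k$ is polynomially bounded in $n$. In general it must depend on $k$, since $f_1=2k$.

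An ROBDD on $k$ variables has size $O(2^k/k)$ [7, 8]. The complete distribution therefore costs $O(2^{3k}/k^2)$ operations, compared with $O(2^{4k}/k^3)$ in [4].

## 5 Conclusion

The experiment gives a meaning to each part of the counting formula. The variable $X$ stands for the number of survivors below a layer, $X^2-X$ for the number of candidates in that layer, and the final value $2$ for the number of terminals. With $q$ terminals, the same proof shows that $\phi_{\boldsymbol p}[X^m](q)$ counts the corresponding multi-terminal diagrams.

Clément and Genitrini [4] ask whether their iteration lends itself to the methods of analytic combinatorics. Since $F_k(u)=\mathbb E[Z_1]$ for $0\le u\le1$, the growth of the sequence (1) offers another way to study the asymptotics. We leave this open.

## A Appendix

### A.1 Counting one profile (an example)

For $\boldsymbol p=[1,2,4,2]$, Proposition 6 produces the following lists.

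| Step | Values at $z=2,3,\dots$ |
|---|---|
| $X$ | 2, 3, 4, 5, 6, 7, 8, 9, 10, 11 |
| apply $\phi_1$ | 2, 6, 12, 20, 30, 42, 56, 72, 90 |
| apply $\phi_2$ | 2, 30, 132, 380, 870, 1722, 3080 |
| apply $\phi_4$ | 0, 360, 11880 |
| apply $\phi_2$ | 11160 |

So $11\,160$ ROBDDs have this profile, as found in [4].

### A.2 Computing a truncated distribution (an example)

For $k=n=3$, Algorithm 1 produces the following polynomials modulo $u^4$.

| Round | $w[2]$ | $w[3]$ | $w[4]$ | $w[5]$ |
|---|---|---|---|---|
| 1 | $1-2u+u^2$ | $2u-2u^2$ | $u^2$ | $0$ |
| 2 | $1-4u+6u^2-4u^3$ | $4u-20u^2+48u^3$ | $14u^2-86u^3$ | $42u^3$ |
| 3 | $1-6u+15u^2-20u^3$ | $6u-54u^2+248u^3$ | $39u^2-498u^3$ | $270u^3$ |

Weighting the last row by $2,3,4,5$ gives $F_3(u)\equiv2+6u+24u^2+62u^3\pmod{u^4}$, again in agreement with [4].
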